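\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IMG}{IMG}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\RiSt}{RiSt}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\title[A non-congruence dihedral quotient of $\IMG(z^2+i)$]{A non-congruence dihedral quotient of the iterated monodromy group of $z^2+i$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Radi's theorem that $\IMG(z^2+i)$ is just-infinite and fails the congruence subgroup property. By counting pairs of letters in words, we show that the group maps onto the dihedral group of order eight in such a way that no level stabilizer is killed. No presentation of the group is used. As a complement, we correct the published descriptions of the abelianization of the branching subgroup and of the congruence kernel.
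\end{abstract}

\maketitle

\section{Introduction}

A group $G$ of automorphisms of a regular rooted tree comes with a natural chain of subgroups of finite index, the level stabilizers $\St_G(n)$. In analogy with arithmetic groups, $G$ is said to have the congruence subgroup property when each of its subgroups of finite index contains a member of this chain.

Both behaviors occur among branch groups. The first Grigorchuk group has the property \cite{Grigorchuk}. The first examples without it are due to Pervova \cite{Pervova}. Further examples, and a method for computing the kernels that measure the failure, were given by Bartholdi, Siegenthaler and Zalesskii \cite{BS,BSZ}.

This article concerns the iterated monodromy group of $z^2+i$, which is generated by three involutions $a,b,c$ of the binary tree. Bux and P\'erez \cite{BP} showed that its growth is subexponential. Grigorchuk, Savchuk and \v{S}uni\'c \cite{GSS} showed that it is regular branch over the normal closure $K$ of $[a,b]$ and $[b,c]$, and gave a recursive presentation (an $L$-presentation) for it. We give a new proof of the following theorem of Radi.

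\begin{Theorem}[{\cite[Theorem 1.1]{Radi}}]\label{thm:main}
Let $G=\IMG(z^2+i)$. Then $G$ is just-infinite, and the congruence subgroup property fails for $G$.
\end{Theorem}

Here just-infinite means that $G$ is infinite and that all its non-trivial normal subgroups have finite index.

The proof in \cite{Radi}, the only one we know of, applies Reidemeister--Schreier rewriting to the $L$-presentation in order to construct a parity function $e$ on $K$. It then determines the abelianization of the image of $K$ on every deep level of the tree, by way of $\gamma_3(G)$ and calculations down to level six, and compares it with $K/K'$. We need neither the presentations nor these abelianizations. Starting from the recursion that defines $a,b,c$, we argue in three steps.

\begin{enumerate}
\item The subgroup $K$ is finitely generated and is generated by torsion elements. So $K/K'$ is finite, and $G$ is just-infinite.
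\item Let $r,s$ be anticommuting matrices with $r^2=s^2=1$, and put $\theta(a)=\theta(c)=r$, $\theta(b)=s$. Under a parity condition, the value of $\theta$ on a word is the product of its values on the two sections of the word. By induction, $\theta$ is well defined on $G$.
\item By the same product formula, the element that acts as $[a,b]$ below the vertex $0^n$ and trivially elsewhere is mapped to $-1$, for every $n$. So $\ker\theta$, which has index $8$, contains no level stabilizer.
\end{enumerate}

Several ingredients come from earlier work. On $K$, the map $\theta$ equals $(-1)^e$ for Radi's function $e$, and the pair count \eqref{eq:sign} appears in another form in the proof of \cite[Lemma 5.3]{Radi}. Induction on the length of a relation is the usual way to compute abelianizations of self-similar groups \cite{GZ,BN}. It is noted in \cite[Section 5]{Radi} that lengths in the generators of $K$ do not decrease as such an induction requires; we use words in $a,b,c$ instead. Bartholdi and Siegenthaler \cite{BS} used contraction to describe a non-congruence quotient of nilpotency class two of another group, the twisted twin of the Grigorchuk group. Lemmas \ref{lem:normal}, \ref{lem:basic} and \ref{lem:branch} are known, and we include their proofs. The new point is the product formula (Lemma \ref{lem:product}), which does the work of both (2) and (3).

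The map $\theta$ also gives the two finer invariants considered in \cite{Radi}. They play no role in the proof of Theorem \ref{thm:main}.

\begin{Theorem}\label{thm:ab}
We have $K/K'\simeq C_4^3\times C_2^2$.
\end{Theorem}

\begin{Theorem}\label{thm:kernel}
The group $G$ has trivial rigid kernel. Its branch kernel and its congruence kernel are both isomorphic to $C_2[[\partial T]]$.
\end{Theorem}

These statements correct Theorems 1.2 and 1.3 of the arXiv version of \cite{Radi}, which give $C_4^5$ and $C_4[[\partial T]]$. We locate the discrepancy at the end of Section \ref{sec:ab}.

\subsection*{Organization}
Section \ref{sec:prelim} fixes notation. Step (1) is carried out in Section \ref{sec:group}, and steps (2) and (3) in Section \ref{sec:dihedral}, where the proof of Theorem \ref{thm:main} ends. Sections \ref{sec:ab} and \ref{sec:kernel} contain the proofs of Theorems \ref{thm:ab} and \ref{thm:kernel}.

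\section{Preliminaries}\label{sec:prelim}

\subsection{General notation}
We use the convention $[g,h]=ghg^{-1}h^{-1}$. The symbols $H'$ and $C_m$ stand for the derived subgroup of $H$ and the cyclic group of order $m$.

\subsection{Groups acting on the binary tree}
Let $T$ be the tree of finite words over $X=\{0,1\}$, so that $X^n$ is its $n$-th level. Automorphisms act on the left, and $\St(n)$ is the pointwise stabilizer of $X^n$ in $\Aut(T)$. The \emph{section} $g|_v$ is defined by $g(vu)=g(v)\,g|_v(u)$. For $g\in\St(1)$ we write $g=(g|_0,g|_1)$. We denote by $v*g$ the automorphism that acts as $g$ below $v$ and trivially elsewhere. For $H\le\Aut(T)$, put
\[
\St_H(n)=H\cap\St(n),\qquad H_n=\prod_{v\in X^n}v*H .
\]

A group $G\le\Aut(T)$ is \emph{self-similar} if it contains all sections of its elements, and \emph{level-transitive} if it is transitive on each $X^n$. Suppose that $G$ has both properties and that $H\lhd G$. Then $g(v*H)g^{-1}=g(v)*H$ for all $g\in G$. Hence $G$ normalizes $H_n$, and
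\begin{equation}\label{eq:spread}
\text{if $N\lhd G$ contains $v*H$ for one $v\in X^n$, then $N\ge H_n$.}
\end{equation}

The next lemma comes from the proof of \cite[Theorem 4]{Grigorchuk}.

\begin{Lemma}\label{lem:normal}
Let $G$ be self-similar and level-transitive, and let $K\lhd G$ satisfy $K_1\le K$. Then each non-trivial $N\lhd G$ contains $(K')_n$ for some $n$.
\end{Lemma}

\begin{proof}
Choose $g\in N$ and a vertex $v$ with $g(v)\ne v$. Iterating $K_1\le K$ gives $v*K\le K$. Let $h,k\in v*K$. In $[h,g]=h\cdot gh^{-1}g^{-1}$, the second factor is supported below $g(v)$, so it commutes with $h$ and $k$. Therefore $[h,k]=[[h,g],k]\in N$. Thus $v*K'\le N$, and \eqref{eq:spread} applies.
\end{proof}

\section{The group $\IMG(z^2+i)$}\label{sec:group}

From here on $G=\IMG(z^2+i)$. As in \cite{GSS,Radi}, this is the self-similar group generated by the automorphism $a$ that changes the first letter of each word, and by
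\[
b=(a,c),\qquad c=(b,1).
\]
Conjugation by $a$ exchanges the two coordinates, so $aba=(c,a)$ and $aca=(1,b)$.

\begin{Lemma}\label{lem:basic}
The generators $a,b,c$ are involutions and $(ac)^4=1$. For every $g\in G$ there is $h\in G$ with $(g,h)\in G$. The group $G$ is level-transitive, and hence infinite.
\end{Lemma}

\begin{proof}
Clearly $a$ has order $2$, so $b\ne1$ and $c\ne 1$. From $b^2=(1,c^2)$ and $c^2=(b^2,1)$ we see inductively that $b^2$ and $c^2$ fix every level. Also $(ac)^2=(b,b)$, so $(ac)^4=1$. The first coordinates of $b$, $c$ and $aba$ generate $G$, which gives the second claim. It follows that if $G$ is transitive on $X^n$, then $0X^n$ lies in a single orbit. Since $a$ exchanges $0X^n$ and $1X^n$, this orbit is $X^{n+1}$.
\end{proof}

Multiplying coordinatewise, we find
\begin{equation}\label{eq:xyt}
x:=[a,b]=(ca,ac),\qquad y:=[b,c]=(x,1),\qquad t:=[c,aba]=(y,1).
\end{equation}
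In particular $x^4=y^4=1$. Let $K$ be the normal closure of $\{x,y\}$ in $G$.

\begin{Lemma}[\cite{GSS}]\label{lem:branch}
We have $[G:K]\le16$ and $K_1\le K$.
\end{Lemma}

\begin{proof}
The involution $b$ is central modulo $K$, and $|\langle a,c\rangle|\le 8$. This bounds the index, and also shows that $t\in K$. The subgroup $\{k\in K:(k,1)\in K\}$ is normal in $G$ by the second claim of Lemma \ref{lem:basic}, and it contains $x$ and $y$ by \eqref{eq:xyt}. So it equals $K$. Conjugating by $a$ takes care of the other coordinate.
\end{proof}

\begin{Proposition}\label{prop:ji}
Every non-trivial normal subgroup of $G$ has finite index.
\end{Proposition}

\begin{proof}
Having finite index in $G$, the group $K$ is finitely generated. It is generated by the conjugates of $x$ and $y$, so the exponent of $K/K'$ divides $4$. Hence $K/K'$ is finite, and so is $G/K'$. The subgroup $(K')_n\le G$ is the kernel of the homomorphism $\St_G(n)\to(G/K')^{X^n}$ given by taking sections, so it has finite index in $G$. Now apply Lemma \ref{lem:normal}.
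\end{proof}

\section{The dihedral quotient of $G$}\label{sec:dihedral}

The matrices
\[
r=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad s=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
satisfy $r^2=s^2=1$ and $rs=-sr$. They generate a dihedral group of order $8$.

In this section a \emph{word} is a finite string of letters $a,b,c$, not necessarily reduced. Every element of $G$ is represented by a word. For a word $\omega$, let $\theta(\omega)$ be the matrix obtained by substituting
\[
a\mapsto r,\qquad b\mapsto s,\qquad c\mapsto r.
\]
Let $|\omega|_p$ be the number of occurrences of the letter $p$. Let $|\omega|_{pq}$ be the number of pairs formed by an occurrence of $p$ and a later, not necessarily adjacent, occurrence of $q$. We call $\omega$ \emph{balanced} if $|\omega|_a$, $|\omega|_b$ and $|\omega|_c$ are all even. Moving every $s$ to the left of every $r$ gives
\begin{equation}\label{eq:sign}
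\theta(\omega)=(-1)^{|\omega|_{ab}+|\omega|_{cb}}\qquad\text{for balanced $\omega$.}
\end{equation}

A word $\omega$ represents an element of $\St(1)$ exactly when $|\omega|_a$ is even. In that case, call an occurrence of $b$ or $c$ \emph{even} or \emph{odd} according to the parity of the number of $a$'s before it. Define words $\omega_0$ and $\omega_1$ by deleting the $a$'s from $\omega$ and replacing the other letters as follows, where a dash means deletion:
\[
\begin{array}{c|cccc}
 & \text{even } b & \text{odd } b & \text{even } c & \text{odd } c\\ \hline
\omega_0 & a & c & b & -\\
\omega_1 & c & a & - & b
\end{array}
\]
The columns are the sections of $b$, $aba$, $c$ and $aca$. So $\omega_0$ and $\omega_1$ represent the two sections of the element represented by $\omega$.

\begin{Lemma}\label{lem:product}
Suppose that $|\omega|_a$ is even and that $\omega_0$ and $\omega_1$ are balanced. Then $\omega$ is balanced and $\theta(\omega)=\theta(\omega_0)\theta(\omega_1)$.
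\end{Lemma}

\begin{proof}
By the table, $|\omega|_b=|\omega_0|_a+|\omega_0|_c$ and $|\omega|_c=|\omega_0|_b+|\omega_1|_b$. So $\omega$ is balanced. Modulo $2$, the number $|\omega|_{ab}$ equals the number of odd $b$'s, which is the even number $|\omega_0|_c$. Hence \eqref{eq:sign} gives
\[
\theta(\omega)=(-1)^{|\omega|_{cb}}.
\]
Each $b$ of $\omega$ produces a letter from $\{a,c\}$ in both $\omega_0$ and $\omega_1$, while each $c$ produces a letter $b$ in exactly one of them. So the pairs counted in \eqref{eq:sign} for $\omega_0$ and $\omega_1$, taken together, correspond bijectively to the pairs formed by a $b$ and a later $c$ in $\omega$. Hence
\[
\theta(\omega_0)\theta(\omega_1)=(-1)^{|\omega|_{bc}}.
\]
The two signs agree, because $|\omega|_{bc}+|\omega|_{cb}=|\omega|_b\,|\omega|_c$ is even.
\end{proof}

\begin{Lemma}\label{lem:relations}
If $\omega$ represents $1\in G$, then $\omega$ is balanced and $\theta(\omega)=1$.
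\end{Lemma}

\begin{proof}
Give the letters $a,b,c$ the weights $1,2,2$, and argue by induction on the total weight of $\omega$. If $\omega$ is a power of a single letter, the exponent is even and the claim is clear.

Suppose that $\omega$ involves at least two different letters. The words $\omega_0$ and $\omega_1$ are defined, and both represent $1$. We check that both are lighter than $\omega$. No replacement in the table increases weight. If $\omega$ contains an $a$, its deletion lowers both weights. If not, then $\omega$ contains an even $b$, which becomes $a$ in $\omega_0$, and an even $c$, which is deleted in $\omega_1$. So the induction hypothesis applies to $\omega_0$ and $\omega_1$, and Lemma \ref{lem:product} gives the claim for $\omega$.
\end{proof}

\begin{Proposition}\label{prop:theta}
The map $\theta$ induces an epimorphism $\theta\colon G\to\langle r,s\rangle$, and
\begin{equation}\label{eq:product}
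\theta\bigl((g_0,g_1)\bigr)=\theta(g_0)\theta(g_1)\qquad\text{for all } g_0,g_1\in K.
\end{equation}
\end{Proposition}

\begin{proof}
If two words represent the same element, apply Lemma \ref{lem:relations} to the first followed by the reverse of the second. This shows that they have the same value under $\theta$, and that if one is balanced then so is the other. Thus $\theta$ is well defined on $G$. Since $K\le G'$, it also follows that all words representing elements of $K$ are balanced. Finally $(g_0,g_1)\in G$ by Lemma \ref{lem:branch}, and Lemma \ref{lem:product} applies to any word representing it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:basic} and Proposition \ref{prop:ji}, $G$ is just-infinite. Put $x_0=x$ and $x_{n+1}=(x_n,1)$. Then $x_n\in K\cap\St(n)$ by Lemma \ref{lem:branch}, and \eqref{eq:product} gives
\[
\theta(x_n)=\theta(x)=rsrs=-1\qquad\text{for all } n\ge0.
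\]
So $\ker\theta$ is a subgroup of index $8$ that contains no $\St_G(n)$.
\end{proof}

\section{Abelianization of $K$}\label{sec:ab}

We turn to the complements. The next two lemmas are known \cite{GSS,Radi}; we give direct proofs.

\begin{Lemma}\label{lem:St3}
We have $\St_G(3)\le K$, and $ac$ has order $4$ modulo $K$.
\end{Lemma}

\begin{proof}
Let $\beta(g)$ be the sign of the permutation of $X^2$ induced by $g$. Then $\beta(b)=-1$ and $\beta(a)=\beta(c)=1$. Applying $\beta$ to both first-level sections gives a homomorphism $\delta\colon G\to\{\pm1\}\wr\Sym(X)$. It sends $a$ to the transposition, $b$ to the identity and $c$ to $(-1,1)$. So $(\beta,\delta)$ maps $G$ onto a group of order $16$, in which the image of $b$ is central and that of $ac$ has order $4$. Its kernel contains $K$ and $\St_G(3)$, and equals $K$ by Lemma \ref{lem:branch}.
\end{proof}

Following \cite{Radi}, put $z=aya=(1,x)$ and $w=ata=(1,y)$. We will use the identity
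\[
cxc=(bcab,ac)=txy,
\]
and the fact that the commutator of two involutions is inverted by each of them.

\begin{Lemma}\label{lem:gens}
The elements $x,y,z,t,w$ generate $K$, and $K=K_1\rtimes\langle x\rangle$ with $\langle x\rangle\simeq C_4$.
\end{Lemma}

\begin{proof}
For the first claim it suffices to show that $H=\langle x,y,z,t,w\rangle$ is normal in $G$. Conjugation by $a$ inverts $x$ and permutes the other four generators. Conjugation by $c$ inverts $y$ and $t$, fixes $z$ and $w$, and sends $x$ to $txy$. Conjugation by $b=(a,c)$ inverts $x$, $y$ and $w$. Consequently $aba=xb$ inverts $z$ and $t$, so $bzb$ and $btb$ lie in $H$ too.

Since $y,z,t,w\in K_1$, we get $K=K_1\langle x\rangle$. Finally, $x^2=((ca)^2,(ac)^2)\notin K_1$ by Lemma \ref{lem:St3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ab}]
The element $(ca)^2=(b,b)$ inverts $y=(x,1)$, so $x^2$ inverts $t=(y,1)$. Therefore
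\begin{equation}\label{eq:t2}
t^2=[t,x^2]\in K'\qquad\text{and}\qquad w^2=at^2a\in K'.
\end{equation}
By Lemma \ref{lem:gens}, $K/K'$ is a quotient of $C_4^3\times C_2^2$. It remains to map $K$ onto this group, which we do with characters $K\to\mathbb C^\times$.

Write $g\in K$ as $(g_0,g_1)x^m$ with $g_0,g_1\in K$, and set $\chi(g)=i^m$. Since $x=(ca,ac)$, any character $f$ of $K$ invariant under conjugation by $ac$ yields two more characters $f^{(j)}(g)=f(g_j)$, for $j=0,1$.

The restriction of $\theta$ to $K$ takes values in $\{\pm1\}$ and is $G$-invariant. So is $\varepsilon=\chi^2$, being the only character of order $2$ of $K/K_1$. Consider $\mu=\chi\,\varepsilon^{(0)}\varepsilon^{(1)}$. Its restriction to $K_1$ takes values in $\{\pm1\}$ and is $G$-invariant. We have $\mu(x)=i$, $\mu(y)=-1$ and $\mu(t)=1$, whence $\mu(axa)=\mu(cxc)=-i$. So conjugation by either $a$ or $c$ turns $\mu$ into $\mu^{-1}$, and $\mu$ is invariant under $ac$. We obtain five characters with the following values:
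\[
\begin{array}{c|rrrrr}
 & \chi & \mu^{(0)} & \theta^{(0)} & \mu^{(1)} & \theta^{(1)}\\ \hline
x & i & 1 & 1 & 1 & 1\\
y & 1 & i & -1 & 1 & 1\\
t & 1 & -1 & -1 & 1 & 1\\
z & 1 & 1 & 1 & i & -1\\
w & 1 & 1 & 1 & -1 & -1
\end{array}
\]
The rows generate $C_4\times(C_4\times C_2)^2$, as required.
\end{proof}

The argument for $K/K'\simeq C_4^5$ in \cite{Radi} shows that $ty^{-2}$ and $wz^{-2}$ are not in $K'$, which is enough for the main theorem there. It does not exclude that their squares lie in $K'$, and by \eqref{eq:t2} they do. In fact the identity $[t,x^2]=(y^2,1)$ already occurs in the proof of \cite[Lemma 6.4]{Radi}.

\section{Rigid, branch and congruence kernels}\label{sec:kernel}

Let $\RiSt_G(n)$ be generated by the elements of $G$ that are supported below a single vertex of $X^n$. Denote by $\widehat G$, $\widetilde G$ and $\overline G$ the completions of $G$ with respect to all normal subgroups of finite index, the subgroups $\RiSt_G(n)$, and the subgroups $\St_G(n)$. The \emph{branch}, \emph{rigid} and \emph{congruence kernels} are the kernels of $\widehat G\to\widetilde G$, $\widetilde G\to\overline G$ and $\widehat G\to\overline G$, respectively. The group $C_2[[\partial T]]$ is $\varprojlim C_2^{X^n}$, where the transition maps multiply the coordinates at $v0$ and $v1$ to give the coordinate at $v$.

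We follow the scheme used for the twisted twin in \cite{BS}. Let $M=K\cap\ker\theta$. This is a normal subgroup of $G$ of index $2$ in $K$, and $M_1\le M$ by \eqref{eq:product}.

\begin{Lemma}\label{lem:M}
We have $M_4\le K'$.
\end{Lemma}

\begin{proof}
Put $R=[K,G]$. We show that $M_1\le R$ and $R_3\le K'$.

The group $K/R$ is central in $G/R$, so it is generated by the classes of $x$ and $y$. Their squares are trivial, since $b$ inverts $x$ and $y$. As $\theta(R)=1$ and $\theta(x)=\theta(y)=-1$, we get $M=\langle xy\rangle R$. For $k\in K$ and $g\in G$, choose $(g,h)\in G$ by Lemma \ref{lem:basic}. Then $([k,g],1)=[(k,1),(g,h)]\in R$. Moreover
\[
(xy,1)=yt=[b,c][c,xb]\equiv[b,c][c,b]=1\pmod R.
\]
Hence $0*M\le R$, and $M_1\le R$ by \eqref{eq:spread}.

By \eqref{eq:xyt}, the elements $x^2,y^2,t$ of $K$ fix $v=000$, and their sections at $v$ are $a,b,ca$. These generate $G$. So for each $g\in G$ there is $h\in K$ with $h(v)=v$ and $h|_v=g$. Then $v*[k,g]=[v*k,h]\in K'$ for all $k\in K$. Hence $v*R\le K'$, and $R_3\le K'$ by \eqref{eq:spread}.
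\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Lemmas \ref{lem:branch} and \ref{lem:St3} give
\[
\St_G(n+3)\le K_n\le\RiSt_G(n)\le\St_G(n).
\]
So $\widetilde G=\overline G=\varprojlim G/K_n$. The rigid kernel is therefore trivial, and the other two kernels coincide.

The subgroups $M_n$ form a descending chain of normal subgroups of finite index. By Lemmas \ref{lem:normal} and \ref{lem:M}, every normal subgroup of finite index contains one of them. So $\widehat G=\varprojlim G/M_n$, and the congruence kernel is $\varprojlim K_n/M_n$. The map $g\mapsto(\theta(g|_v))_{v\in X^n}$ identifies $K_n/M_n$ with $\{\pm1\}^{X^n}$. For $g\in K_{n+1}$ and $v\in X^n$, formula \eqref{eq:product} reads $\theta(g|_v)=\theta(g|_{v0})\theta(g|_{v1})$. Thus the transition maps are those that define $C_2[[\partial T]]$.
\end{proof}

\end{document}
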